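\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thm-restate,booktabs,xspace}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\opton}{OPT_{on}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\ride}{\textsc{RideHail}\xspace}

\title{Online Stochastic Max-Weight Bipartite Matching:\\ Hardness Without Expanders, Rounding in One Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Papadimitriou, Pollner, Saberi and Wajc proved that the online optimum of stochastic max-weight bipartite matching is PSPACE-hard to approximate within some constant, and that a polynomial-time online algorithm nevertheless earns a $0.51$ fraction of it. How much machinery do these results need?

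\smallskip
We derive the hardness theorem by one reduction from unrestricted stochastic MAX-3SAT. It needs no expanders, no bound on the occurrences of a variable, and no restriction on negations. Its analysis comes down to a table with three rows.

\smallskip
We also analyze the known $(1-1/e)$-approximation algorithm by one short induction, which applies directly to arbitrary discrete weight distributions.
\end{abstract}

\section{Introduction}

An efficient decision maker has two handicaps: it cannot see the future, and it cannot think for long. Prophet inequalities, going back to Krengel and Sucheston \cite{KS78}, measure the cost of the first. To measure the cost of the second, one compares against the best online algorithm with unlimited running time.

Papadimitriou, Pollner, Saberi and Wajc \cite{PPSW21} carried out this comparison for the following problem, which they named \ride. We are given a bipartite graph between \emph{bins} and \emph{balls}, with edge weights $w_{i,t}\ge 0$. The balls $t=1,2,\dots$ take their turns in order, and ball $t$ arrives independently with a known probability $p_t$. An arriving ball may be matched, at once and for good, to a free neighboring bin $i$, for a gain of $w_{i,t}$. We write $\opton(\calI)$ for the largest expected gain of an online algorithm on instance $\calI$.

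The main purpose of this paper is a simpler proof of their hardness theorem.

\begin{restatable}[\cite{PPSW21}]{theorem}{thmhard}\label{thm:hard}
For some absolute constant $\alpha<1$, computing an $\alpha$-approximation to $\opton(\calI)$ for \ride instances $\calI$ is PSPACE-hard, even if the weights and the reciprocals of the arrival probabilities are polynomially bounded.
\end{restatable}

Like the original proof, ours rests on the inapproximability of stochastic satisfiability, due to Condon, Feigenbaum, Lund and Shor \cite{CFLS97}. The original proof needs that result in a form strengthened three times over. We need only its basic published form, and we use no other complexity-theoretic result.

The second theorem of \cite{PPSW21} is a $0.51$-approximation, which beats the ratio of $1/2$ that is optimal against a prophet. We give a short proof of this as well, in the stronger form due to Braverman, Derakhshan and Molina Lovett.

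\begin{restatable}[\cite{PPSW21,BDM22}]{theorem}{thmalg}\label{thm:alg}
Some polynomial-time randomized online algorithm has expected gain at least $(1-1/e)\cdot\opton(\calI)\ge 0.51\cdot\opton(\calI)$ on every \ride instance $\calI$. The same holds if each ball independently draws its vector of edge weights from an explicitly given discrete distribution.
\end{restatable}

\subsection{Techniques}

\subsubsection{Hardness}
We keep the basic encoding of \cite{PPSW21}. There is a bin for each literal, early balls occupy the false literals, and rare heavy balls then test the clauses. Two difficulties arise. An algorithm may skip an early ball, so as to keep both literals of a variable free. Moreover, a random arrival can occupy the bin $x$, but a non-arrival cannot occupy the bin $\overline{x}$.

In \cite{PPSW21} both are dealt with in the formula, in three steps. Negated random variables are removed by \cite[Theorem 3.3]{CFLS97}. The occurrences of random variables are bounded by going back into the debate system constructed in \cite{CFLS97}. The occurrences of the other variables are bounded by a further reduction, based on explicit expanders. We drop all three steps.

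\paragraph{\underline{Paying by Occurrence.}}
If a variable occurs in $d$ clauses, keeping its false literal free is worth at most $d$. So we scale the weights of its balls by $d$. Single weights may be large, but their sum is linear in the number of clauses, and only the sum affects the gap.

\paragraph{\underline{Negating a Coin.}}
For a random variable $x$, a ball of weight $2d$ arrives at bin $x$ with probability $1/2$. A ball of weight $d$ then arrives at bin $\overline{x}$ with certainty. We also add $d$ copies of the clause $x\vee\overline{x}$. If bin $x$ is already taken, matching the second ball earns $d$ but forfeits these $d$ clauses. If bin $x$ is free, it forfeits none of them. The algorithm can thus do no better than to take $\overline{x}$ exactly when the first ball fails to arrive.

\subsubsection{Algorithm}
We use the linear program of \cite{TT17,PPSW21} and the algorithm of \cite{BDM22}, in which free bins propose independently to the current ball. What must be shown is that a set of bins is unlikely to stay silent, although the bins' statuses are dependent. In \cite{BDM22} this takes an induction bounding the probability that a set is fully occupied, and two uses of an inclusion--exclusion identity. The simplest earlier proof we know, in \cite[Section 3]{BDPSW25}, adds a step that randomly discards bins, computes the resulting marginals by induction, and shows by a coupling that the bins become independent. That argument is specific to balls that either arrive or do not.\footnote{Suppose a ball has two equally likely types, each always matched to its own bin. Then the two bins are never both free afterwards, and no discarding makes them independent with marginals $1/2$.}

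We induct directly on the probability of silence, for all vectors of proposal probabilities at once. The inductive step only uses that a ball occupies at most one bin, which must have proposed. It needs no discarding, coupling or inclusion--exclusion, and general distributions cost nothing extra.

\subsection{Related Work}
The ratio $0.51$ was raised to $0.526$ in \cite{SW21}, to $1-1/e$ in \cite{BDM22}, to $0.652$ in \cite{NSW25}, and to $0.678$ in \cite{BDPSW25}. The paper \cite{NSW25} also shortens the occupancy induction of \cite{BDM22}. Our induction can be read as a supermartingale argument, and in this it resembles the potential that Oliveira, Singh and Singla \cite{OSS26} use for a single divisible item.

On the hardness side, \cite{BDPSW25} extends Theorem~\ref{thm:hard} to unweighted instances, and DeHaan and Pashkovich \cite{DP24} prove an analogue for matroids. Both start from bounded-occurrence formulas. Our reduction relies on weights, and does not recover the unweighted extension. Teng and Yang \cite{TY26} prove APX-hardness for i.i.d.\ arrivals, and sketch a short reduction from Max-Cut for a fixed order; it gives NP-hardness rather than PSPACE-hardness. Weighting a gadget by an occurrence count is a standard device in gap reductions, and our gadget for random variables does the job of the formula transformation behind \cite[Theorem 3.3]{CFLS97}.

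\section{Preliminaries}

An \emph{$\alpha$-approximation} to a quantity $Q$ is a number in $[\alpha Q,Q]$. Edges of weight zero never help, so it does not matter whether absent edges are regarded as edges of weight zero.

\paragraph{\underline{Stochastic SAT.}}
An instance of MAX-SSAT \cite{Pap85,CFLS97} is a CNF formula $\phi$ over variables $x_1,\dots,x_n$, with $m\ge1$ clauses of one to three literals each. The variables are set in order. For odd $i$, a player who has seen the earlier values chooses $x_i$. For even $i$, an independent fair coin sets $x_i$. Let $\val(\phi)$ be the maximum, over the player's strategies, of the expected number of satisfied clauses. Private randomness does not help the player, since it can be fixed to its best outcome. Playing at random shows that $\val(\phi)\ge m/2$.

\begin{theorem}[{\cite[Theorem 3.1]{CFLS97}}]\label{thm:cfls}
There is a constant $c\in(0,1)$ for which computing a $c$-approximation to $\val(\phi)$ is PSPACE-hard.
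\end{theorem}

\section{PSPACE-Hardness}

\thmhard*

\paragraph{The reduction.}
Fix an integer constant $N\ge 32/(1-c)$, and let $\phi$ be any MAX-SSAT instance. Let $d_i$ be the number of clauses containing $x_i$ or $\overline{x_i}$, so that $\sum_i d_i\le 3m$. The instance $\calI_\phi$ has one bin for each of the $2n$ literals. All edges of a ball have the same weight, which we call the weight of the ball. The balls come in two phases.

The \emph{first phase} goes through $i=1,\dots,n$ in order.
\begin{itemize}
\item For odd $i$, a ball of weight $d_i$, adjacent to $x_i$ and $\overline{x_i}$, arrives with probability $1$.
\item For even $i$, a \emph{coin ball} of weight $2d_i$, adjacent only to $x_i$, arrives with probability $1/2$. Then a ball of weight $d_i$, adjacent only to $\overline{x_i}$, arrives with probability $1$.
\end{itemize}
The \emph{tests} are the $m$ clauses of $\phi$, together with $d_i$ added copies of $x_i\vee\overline{x_i}$ for each even $i$. There are at most $4m$ tests. The \emph{second phase} has one ball for each test, adjacent to the literals of that test. This ball has weight $W:=4Nm$ and arrives with probability $1/W$.

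\medskip
Call a test \emph{live} if one of its literals is free when the first phase ends. The \emph{score} $S$ of a run is the gain from the first phase plus the number of live tests. We first find the best expected score exactly. Let
\[
K:=\sum_{i\text{ odd}}d_i+\frac52\sum_{i\text{ even}}d_i .
\]

\begin{lemma}\label{lem:score}
The maximum of $\EE[S]$ over online algorithms for $\calI_\phi$ is $K+\val(\phi)$.
\end{lemma}

\begin{proof}
A run of any online algorithm defines an assignment, as follows. For odd $i$, let $x_i$ be false iff its ball is matched to bin $x_i$. For even $i$, let $x_i$ be false iff its coin ball \emph{arrives}. The even variables are independent fair coins, and each odd variable depends only on earlier coins and on the algorithm's private randomness. So this is a strategy for $\phi$, and the number $\sat$ of clauses of $\phi$ that it satisfies has $\EE[\sat]\le\val(\phi)$.

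Write $S=\sum_i g_i+C$, where $C$ is the number of live clauses of $\phi$, and $g_i$ is the gain from the first-phase balls of variable $i$ plus the number of live added copies of $x_i\vee\overline{x_i}$. The table gives $g_i$ according to which of the two literals are taken in the first phase. Dashes mark impossible cases, and the last column defines a number $b_i$.
\begin{center}
\begin{tabular}{lccccc}
\toprule
& \multicolumn{2}{c}{false literal taken} & \multicolumn{2}{c}{false literal free} & \\
\cmidrule(lr){2-3}\cmidrule(lr){4-5}
& true free & true taken & true free & true taken & $b_i$\\
\midrule
$i$ odd & $d_i$ & -- & $0$ & -- & $d_i$\\
$i$ even, $x_i$ true & $2d_i$ & -- & $d_i$ & -- & $2d_i$\\
$i$ even, $x_i$ false & $3d_i$ & $3d_i$ & $d_i$ & $2d_i$ & $3d_i$\\
\bottomrule
\end{tabular}
\end{center}
Let $D$ be the sum of $d_i$ over the variables whose false literal is free. The table shows that $\sum_i g_i\le\sum_i b_i-D$. A live clause that is not satisfied contains a free false literal, so $C\le\sat+D$. Adding these,
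\begin{equation}\label{eq:score}
S\le\sum_i b_i+\sat .
\end{equation}
Since $\EE[\sum_i b_i]=K$, we get $\EE[S]\le K+\val(\phi)$.

Conversely, an online algorithm can follow an optimal strategy for $\phi$ and take exactly the false literals. For odd $i$, it matches the ball to the literal that the strategy makes false. For even $i$, it matches the coin ball if that ball arrives, and the following ball otherwise. Then $g_i=b_i$ for all $i$ and $C=\sat$, so \eqref{eq:score} is an equality, and $\EE[\sat]=\val(\phi)$.
\end{proof}

It remains to observe that the second phase pays about one unit for each live test.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\alpha:=1-1/N$, and condition on the first phase. A test that is not live yields nothing, and a live test yields at most $W\cdot(1/W)=1$ in expectation. If the second phase is played greedily, the ball of a live test is matched whenever it is the only test ball to arrive. By independence and the union bound, the test then yields at least $1-4m/W=\alpha$ in expectation. Hence, by Lemma~\ref{lem:score},
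\[
\alpha\cdot(K+\val(\phi))\le\opton(\calI_\phi)\le K+\val(\phi).
\]
Let $A$ be an $\alpha$-approximation to $\opton(\calI_\phi)$. As $\alpha^2\ge1-2/N$ and $K\le\frac52\cdot3m\le15\,\val(\phi)$, we have
\[
\val(\phi)\ \ge\ A-K\ \ge\ \val(\phi)-\frac2N\,(K+\val(\phi))\ \ge\ \Bigl(1-\frac{32}{N}\Bigr)\val(\phi)\ \ge\ c\cdot\val(\phi).
\]
So $A-K$ is a $c$-approximation to $\val(\phi)$. Both $K$ and $\calI_\phi$ are computable in polynomial time, and all weights and reciprocal arrival probabilities are integers of size at most $W=O(m)$. Theorem~\ref{thm:cfls} completes the proof.
\end{proof}

\section{Algorithmic Results}

\thmalg*

We work in the general model throughout. Ball $t$ independently has \emph{type} $j$ with probability $p_{t,j}>0$, and then its edge to bin $i$ has weight $w_{i,t,j}\ge0$. In \ride, non-arrival is a type whose weights are all zero.

\paragraph{\underline{An LP Relaxation.}}
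The following is the linear program of \cite{TT17,PPSW21}, written in conditional probabilities.
\begin{align}
\max\quad & \sum_{i,t,j}p_{t,j}\,w_{i,t,j}\,z_{i,t,j}\nonumber\\
\text{s.t.}\quad & \sum_i z_{i,t,j}\le1 && \text{for all }t,j,\label{eq:ball}\\
& 0\le z_{i,t,j}\le a_{i,t}:=1-\sum_{s<t}\sum_k p_{s,k}\,z_{i,s,k} && \text{for all }i,t,j.\label{eq:bin}
\end{align}
Its value is at least $\opton(\calI)$. Indeed, let $z_{i,t,j}$ be the probability that an optimal online algorithm matches $t$ to $i$, given that $t$ has type $j$. The objective is then $\opton(\calI)$, and \eqref{eq:ball} holds because a ball is matched at most once. Bin $i$ is free just before time $t$ with probability $a_{i,t}$, independently of the type of $t$, which gives \eqref{eq:bin}.

\subsection{The Algorithm}
Compute an optimal solution $z$. By \eqref{eq:bin}, we can write $z_{i,t,j}=a_{i,t}\,q_{i,t,j}$ with $q_{i,t,j}\in[0,1]$. The rounding rule of \cite{BDM22}, which runs in polynomial time, is this.
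\begin{quote}
When ball $t$ reveals its type $j$, each free bin $i$ \emph{proposes} independently with probability $q_{i,t,j}$. If any bin proposes, match $t$ to a proposer of largest weight $w_{i,t,j}$.
\end{quote}

\subsection{Analysis}
Let $F_t$ be the set of bins that are free just before time $t$.

\begin{lemma}\label{lem:product}
For every time $t$ and every choice of numbers $r_i\in[0,1]$, one for each bin,
\[
\EE\Bigl[\,\prod_{i\in F_t}(1-r_i)\Bigr]\le\prod_i(1-a_{i,t}\,r_i).
\]
\end{lemma}

\begin{proof}
For $t=1$ the two sides are equal. Assume the claim for $t$. Let $\beta_i:=\sum_j p_{t,j}\,q_{i,t,j}\in[0,1]$, so that $a_{i,t+1}=a_{i,t}(1-\beta_i)$.

Condition on $F_t=F$. At most one bin leaves $F$ at time $t$. Bin $i$ must propose in order to leave, so it leaves with probability at most $\beta_i$. If it does, the product grows by $r_i\prod_{k\in F\setminus\{i\}}(1-r_k)$. Therefore
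\begin{align*}
\EE\Bigl[\,\prod_{i\in F_{t+1}}(1-r_i)\Bigm|F_t=F\Bigr]
&\le\prod_{i\in F}(1-r_i)+\sum_{i\in F}\beta_ir_i\prod_{k\in F\setminus\{i\}}(1-r_k)\\
&\le\prod_{i\in F}\bigl((1-r_i)+\beta_ir_i\bigr)\ =\ \prod_{i\in F}\bigl(1-(1-\beta_i)r_i\bigr),
\end{align*}
where the second inequality holds because the other terms in the expansion of the product are non-negative. Now average over $F$, and apply the claim for $t$ to the numbers $(1-\beta_i)r_i$.
\end{proof}

We finish with the usual integration over weight thresholds, as in \cite{BDM22,BDPSW25}.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Condition on ball $t$ having type $j$, which does not change the distribution of $F_t$. For $\theta\ge0$, let $H:=\{i: w_{i,t,j}>\theta\}$ and $\sigma:=\sum_{i\in H}z_{i,t,j}$. By \eqref{eq:ball}, $\sigma\le1$. Apply Lemma~\ref{lem:product} with $r_i=q_{i,t,j}$ for $i\in H$ and $r_i=0$ otherwise. Using convexity of $e^{-\sigma}$ on $[0,1]$ in the last step, we get
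\[
\Pr[\text{no bin of $H$ proposes to $t$}]\le\prod_{i\in H}(1-z_{i,t,j})\le e^{-\sigma}\le1-(1-1/e)\,\sigma .
\]
So ball $t$ gains more than $\theta$ with probability at least $(1-1/e)\sum_{i:\,w_{i,t,j}>\theta}z_{i,t,j}$. Integrating over $\theta\ge0$, its conditional expected gain is at least $(1-1/e)\sum_i w_{i,t,j}\,z_{i,t,j}$. Multiplying by $p_{t,j}$ and summing over $t$ and $j$ gives $1-1/e$ times the value of the LP, and hence at least $(1-1/e)\cdot\opton(\calI)$.
\end{proof}

\section{Conclusions and Open Questions}

The hardness of \ride needs no preparation of the formula, because the weights of the instance can enforce a consistent assignment by themselves. The approximation guarantee needs no independence between bins, because a ball changes at most one factor of the relevant product.

Two questions suggest themselves. Does the unweighted hardness theorem of \cite{BDPSW25} have an equally direct reduction from unrestricted MAX-SSAT? And can some other function of the free set, in place of the product in Lemma~\ref{lem:product}, give a comparably short proof of a ratio above $1-1/e$?

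\end{document}
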